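# The local maximum principle with optimal convergence for anisotropic diffusion on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a nonlinear discretization of $-\operatorname{div}(\Lambda\nabla\bar u)=f$ that is locally conservative, is coercive, and satisfies the nearest-neighbour maximum principle. Its solutions converge for every bounded, uniformly elliptic, symmetric tensor $\Lambda$, with the optimal energy rate $h^s$ when $\bar u\in H^{1+s}$, $0<s\le1$. This holds on all quasi-uniform simplicial meshes, in any dimension, with no angle condition and no assumption on the discrete solutions. The construction also applies to cell-centred polyhedral schemes. Its fluxes can be written in a form resembling the staggered coefficients of Manzini, Lipnikov, Moulton and Shashkov. The flux stencil is bounded independently of $h$ but grows with the anisotropy. We prove that such growth is necessary for stability around affine solutions.

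## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope. Consider the Dirichlet problem for

$$-\operatorname{div}(\Lambda\nabla\bar u)=f,\qquad |\xi|^2\le\Lambda(x)\xi\cdot\xi\le\beta|\xi|^2,$$

where $\Lambda$ is symmetric and measurable. A long-standing problem, surveyed in [8] and [2], is to find a scheme on general meshes with all of the following properties:

1. It is locally conservative, with a stencil bounded independently of $h$.
2. It satisfies the local maximum principle: in the absence of sources, no value is larger, or smaller, than all neighbouring values.
3. It is coercive, with no condition linking the mesh to $\Lambda$.
4. It provably converges, with the order of a standard linear scheme.

### Previous results

Linear schemes on a prescribed stencil cannot be consistent and monotone for all tensors [12, 17]. The nonlinear theory is as follows.

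- Burman and Ern [4] obtained a maximum principle for the Laplacian on arbitrary simplicial meshes. They observed first-order convergence numerically.
- Droniou and Le Potier [9] constructed finite volume schemes with properties 1 and 2, and proved convergence under a coercivity assumption. The analysis in [19] also assumes coercivity.
- Cancès, Cathala and Le Potier [5], extending [14], obtained properties 1–3 by correcting a linear scheme. Their convergence theorems assume conditions on the computed solutions. Dao, Vo and Ong [7] give a coercivity and convergence analysis of a corrected cell-centred finite element scheme. Droniou [8, §6.3] reports that such a correction appears to degrade the order of convergence.
- Algebraic flux correction gives the maximum principle and exactness for affine functions on general meshes, but not a general convergence theorem in the diffusion-dominated regime; see [2]. The first-order result of [1] uses a Delaunay-type mesh condition.
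- For global bounds alone, convergent schemes are known [3, 6]. Global bounds do not exclude spurious local extrema.

To my knowledge, no optimal error estimate has been proved for a scheme with properties 1 and 2 for general tensors on unstructured meshes.

### What is new

We obtain all four properties on quasi-uniform meshes. Starting from a linear scheme, we build a nonlinear one with properties 1–3 (Theorem 1). A stability inequality (Theorem 2) then gives the following for **every** discrete solution (Corollary 3):

- convergence without regularity assumptions;
- optimal energy rates;
- for smooth solutions with nondegenerate critical points, supercloseness to the linear solution, which preserves second-order accuracy in $L^2$.

The maximum principle involves nearest neighbours only, while the fluxes depend on $O(\beta)$ layers of nodes. Theorem 4 shows that on the square grid, stability around affine solutions requires at least $c\beta^{1/7}$ layers, even for nonlinear schemes.

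We do not treat strongly graded meshes, and we do not prove uniqueness of the discrete solution in general. The rates refer to global Sobolev regularity, and the constants are not optimized.

### The idea

Our fluxes can be written in a form resembling the mimetic method of [15, 16], which represents a possibly degenerate coefficient twice. A face value, which may be upwinded, is placed inside the discrete divergence. A cell value is placed in the inner product. The gradient is defined by duality, so the scheme is symmetric and dissipative whatever the face values are.

On macro-cells we use a truncated flux that vanishes for flow into a local maximum or out of a local minimum. The truncation can be read as an upwinded face coefficient, with the true tensor in the inner product. The energy identity of the truncated problem drives the error analysis. Bounding fluxes by differences to neighbouring extrema is a device from flux correction [13, 20]. The strategy of correcting a linear scheme follows [5, 14].

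## 2. The scheme

### 2.1 The underlying linear scheme

We are given finitely many nodes $x_i\in\overline\Omega$, indexed by $V=I\sqcup J$, where $J\neq\emptyset$ is the set of Dirichlet nodes. They form a connected graph, with adjacency $i\sim j$ and graph distance $\operatorname{dist}(i,j)$. We are also given a linear discrete gradient $G:\mathbb R^V\to L^2(\Omega)^d$.

Let $V(x,r)$ be the set of nodes in the closed ball $B(x,r)$, and let $\operatorname{osc}_Su=\max_Su-\min_Su$. We identify an affine function $p$ with the vector $p_i=p(x_i)$. We assume that, for some $h>0$ and $\rho\ge1$:

- **(H1)** $h\operatorname{dist}(i,j)/\rho\le|x_i-x_j|\le h\operatorname{dist}(i,j)$ for all $i,j$.
- **(H2)** $\max_{j\sim i}\xi\cdot(x_j-x_i)\ge h|\xi|/\rho$ for all $i\in I$ and $\xi\in\mathbb R^d$.
- **(H3)** $Gp=\nabla p$ for affine $p$. For a.e. $x\in\Omega$, the set $V(x,h)$ is nonempty and $|Gu(x)|\le\rho h^{-1}\operatorname{osc}_{V(x,h)}u$.
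- **(H4)** $h^{d-2}(u_i-u_j)^2\le\rho\|Gu\|^2_{L^2(\Omega\cap B(x_i,h))}$ whenever $i\sim j$.

We enlarge $\rho$ so that $|\Omega\cap B(x,r)|\ge r^d/\rho$ for $x\in\overline\Omega$ and $r\le\operatorname{diam}\Omega$.

Define $\langle Au,\varphi\rangle=a(u,\varphi)=\int_\Omega\Lambda Gu\cdot G\varphi$. Given discrete sources $f_i$ and boundary values $g_i$, the linear scheme is

$$(Av_h)_i=f_i\quad(i\in I),\qquad (v_h)_i=g_i\quad(i\in J).\tag{1}$$

**Simplicial meshes.** Take a quasi-uniform, shape-regular triangulation with its vertices and edges. Let $h$ be the largest element diameter, and let $Gu$ be the gradient of the piecewise linear interpolant. Then (1) is the $P_1$ finite element method.

Conditions (H3) and (H4) follow by scaling. Condition (H2) holds because the star of an interior vertex contains a ball of radius $ch$ about that vertex. For (H1), distinct vertices are at least $ch$ apart. They are joined in $\overline\Omega$ by a curve of length $O(|x_i-x_j|)$, which meets $O(|x_i-x_j|/h)$ elements. Thus $\rho$ depends only on $\Omega$ and the mesh regularity.

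**Polyhedral meshes.** On regular quasi-uniform polyhedral meshes, one can take the stabilized gradient of [10], with interior face values eliminated by bounded local barycentric formulas. The nodes are the cell points and the boundary face centres, and $h$ is a fixed multiple of the mesh size. Here (H2) is a condition on the choice of neighbours. It says quantitatively that nonconstant affine functions have no local maxima.

### 2.2 Macro-cells

Fix parameters $m\ge2\rho+1$ and $\Gamma\ge16\rho m$, and assume $mh\le\operatorname{diam}\Omega$. Throughout, constants $C$ depend only on $d,\rho$. Constants $C_m$ may also depend on $m$. Constants $K$ may depend on $d,\rho,m,\beta,\Gamma$.

Choose a maximal set of points $y_P\in\Omega$ at mutual distances at least $mh$. Their Voronoi cells $P$ partition $\Omega$, and

$$P\subset B(y_P,mh),\qquad |P|\ge(mh)^d/C.$$

Put

$$N_P=V(y_P,3mh),\qquad N_P^+=V(y_P,4mh),\qquad P^*=\Omega\cap B(y_P,13\rho mh).$$

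Each point lies in at most $C$ of the balls $B(y_P,13\rho mh)$. Define

$$O_P(u)=\operatorname{osc}_{N_P^+}u,\qquad a_P(u,\varphi)=\int_P\Lambda Gu\cdot G\varphi,\qquad\|u\|_P^2=a_P(u,u).$$

For $i\in I$ let

$$u_i^\uparrow=\max_{j\sim i}(u_j-u_i)^+,\qquad u_i^\downarrow=\max_{j\sim i}(u_i-u_j)^+.$$

For $i\in J$ set $u_i^\uparrow=u_i^\downarrow=+\infty$.

### 2.3 The staggered macro-cell

Regard $P$ as one mimetic cell whose "faces" are the nodes of $N_P$. Let $\Lambda_P=\int_P\Lambda$ and $\gamma=\Gamma h^{d-2}$. For face coefficients $k_i\in[0,1]$ and $w,w'\in\mathbb R^{N_P}$, define

$$\mathrm{DIV}^kw=\sum_i k_iw_i,\qquad Q^kw=\sum_i k_iw_i(x_i-y_P),$$

$$[w,w']=\Lambda_P^{-1}Q^kw\cdot Q^kw'+\gamma^{-1}\sum_i w_iw_i'.$$

As in [16], the gradient $w$ is derived by duality. Together with a cell value $u_P$, it solves

$$[w,w']=\sum_i k_iw_i'u_i-u_P\,\mathrm{DIV}^kw'\quad\text{for all }w',\qquad\mathrm{DIV}^kw=0.$$

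The flux from node $i$ into the macro-cell is $r_i=k_iw_i$. Set

$$\ell(x)=u_P+\Lambda_P^{-1}Q^kw\cdot(x-y_P),\qquad z_i=u_i-\ell_i.$$

The duality relation then says $w_i=\gamma k_iz_i$. We upwind the face coefficient:

$$k_i^2=\min\{1,u_i^\downarrow/z_i\}\ \text{ if }z_i>0,\qquad k_i^2=\min\{1,u_i^\uparrow/|z_i|\}\ \text{ if }z_i<0,$$

with $k_i=1$ if $z_i=0$.

Let $T_i(s)=\max\{-u_i^\uparrow,\min\{s,u_i^\downarrow\}\}$. Eliminating $w$ and $k$ leaves $d+1$ equations for the affine function $\ell$, which we take as the definition:

$$r_i=\gamma\,T_i(u_i-\ell_i),\qquad a_P(\ell,p)=\sum_{i\in N_P}r_ip_i\quad\text{for all affine }p.\tag{2}$$

Lemma 5 shows that (2) determines $r=r^P(u)$ uniquely. Taking $p=1$ gives $\sum_i r_i=0$.

### 2.4 The nonlinear scheme

Let $b_P(u,\varphi)=h^{d-2}\sum(u_i-u_j)(\varphi_i-\varphi_j)$, summed over the edges with an endpoint in $N_P$. Put

$$S_P(u;\varphi)=\sum_{i\in N_P}r_i^P(u)\varphi_i+\Gamma^{-1}b_P(u,\varphi),$$

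$$\alpha_P(u)=\min\Big\{1,\ \frac{\Gamma}{O_P(u)}\min_{i\in N_P\cap I}\min\{u_i^\uparrow,u_i^\downarrow\}\Big\}.$$

We set $\alpha_P(u)=1$ if $O_P(u)=0$ or $N_P\cap I=\emptyset$. Call $P$ *active* for $u$ if $\alpha_P(u)<1$. Define

$$\langle\mathcal Au,\varphi\rangle=\sum_P\Big(\alpha_P(u)\,a_P(u,\varphi)+(1-\alpha_P(u))\,S_P(u;\varphi)\Big).\tag{3}$$

The scheme is

$$(\mathcal Au_h)_i=f_i\quad(i\in I),\qquad(u_h)_i=g_i\quad(i\in J).\tag{4}$$

## 3. Results

**Theorem 1 (structure).** The operator $\mathcal A$ is continuous and has the following properties.

(a) *Conservation.* We have $(\mathcal Au)_i=(Au)_i+\sum_{j\sim i}F_{ij}(u)$, where $F_{ij}=-F_{ji}$ depends only on the values in $V(x_i,Cmh)$. The linear part $Au$ is also a sum of such fluxes.

(b) *Local maximum principle.* For every $u$ and every $i\in I$,

$$(\mathcal Au)_i=\sum_{j\sim i}t_{ij}(u)(u_i-u_j),\qquad K^{-1}\le h^{2-d}t_{ij}(u)\le K.$$

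(c) *Coercivity.* $\langle\mathcal Au,u\rangle\ge a(u,u)/K$.

(d) *Affine exactness.* $\mathcal Ap=Ap$ for every affine $p$.

(e) *Existence.* Problem (4) has a solution for all data.

By (b), if $f_i\le0$ and $u_h$ has a local maximum at $i\in I$, then $u_h$ takes the same value at all neighbours of $i$. If $f_i\le0$ for all $i\in I$, connectivity gives $\max u_h=\max_J g$. The corresponding statements hold for minima.

For $v\in\mathbb R^V$ let $E_P(v)=\min_{\eta\in\mathbb R^d}\|Gv-\eta\|_{L^2(P^*)}$.

**Theorem 2 (stability).** There are constants $C_*(d,\rho)$ and $\Gamma_*(d,\rho,m)$ such that, if $m\ge C_*\beta$ and $\Gamma\ge\Gamma_*$, then for all $u,v\in\mathbb R^V$,

$$\langle\mathcal Au-Av,u-v\rangle\ \ge\ \tfrac14a(u-v,u-v)-K\sum_{P\text{ active for }u}E_P(v)^2.\tag{5}$$

**Corollary 3 (errors).** Fix $m,\Gamma$ as in Theorem 2. Let $v_h$ solve (1), and let $u_h$ be any solution of (4). Unmarked norms are in $L^2(\Omega)$, and $K$ may also depend on $\Omega$ and $s$.

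(a) We have

$$\|G(u_h-v_h)\|^2+h^{2-d}\sum_{i\sim j}F_{ij}(u_h)^2\le K\sum_{P\text{ active for }u_h}E_P(v_h)^2.$$

(b) If $Gv_h\to\nabla\bar u$ in $L^2$ as $h\to0$ with $\rho$ fixed, then $Gu_h\to\nabla\bar u$ in $L^2$. If $\bar u\in H^{1+s}(\Omega)$ with $0<s\le1$, then

$$\|Gu_h-\nabla\bar u\|\le K\big(\|Gv_h-\nabla\bar u\|+h^s\|\bar u\|_{H^{1+s}}\big).$$

(c) If $\nabla\bar u$ is $M$-Lipschitz and $\|Gv_h-\nabla\bar u\|_{L^\infty}\le Mh$, where $M>0$, then

$$\|G(u_h-v_h)\|\le KMh\,\big|\{x\in\Omega:|\nabla\bar u(x)|\le KMh\}\big|^{1/2}.$$

For $P_1$ elements with zero boundary data, (b) and Céa's lemma give convergence in $H^1$ for every admissible $\Lambda$ and every $f\in H^{-1}$. They also give

$$\|u_h-\bar u\|_{H^1}\le Kh^s\|\bar u\|_{H^{1+s}}.$$

The hypothesis of (c) concerns only the linear scheme. For example, it holds for this $P_1$ method when $\Lambda$ is constant, $\Omega$ is convex, $d\le3$ and $\bar u\in W^{2,\infty}$ [11, 18]. Under that hypothesis, (c) has two consequences:

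- If $\nabla\bar u$ does not vanish on $\overline\Omega$, then $v_h$ is the only solution of (4) for small $h$.
- If $\bar u\in C^2(\overline\Omega)$ has only nondegenerate critical points, the set in (c) has measure $O(h^d)$. Hence $\|G(u_h-v_h)\|=O(h^{1+d/2})$. For $P_1$ elements, Poincaré's inequality then shows that an $O(h^2)$ error in $L^2$ is inherited by $u_h$.

For the last result, let $D$ be the forward-difference gradient on $\mathbb Z^2$. A *conservative scheme of radius $R$* is an operator defined, for finitely supported $\varphi$, by

$$\langle\mathcal Bu,\varphi\rangle=\sum_{x\in\mathbb Z^2}\mathcal F(u)(x)\cdot D\varphi(x).$$

Here $\mathcal F(u)(x)\in\mathbb R^2$ is a fixed continuous function of the differences $u(x+y)-u(x)$, $|y|_\infty\le R$.

**Theorem 4 (the stencil must grow).** There is an absolute constant $C_1$ with the following property. If $R\ge1$ is an integer and $\beta>C_1R^7$, there is a constant tensor $\Lambda$, with eigenvalues $1$ and $\beta$, for which no conservative scheme of radius $R$ satisfies all of the following:

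(i) $\mathcal F(p)=\Lambda\nabla p$ for affine $p$.

(ii) $\mathcal Bu\ge0$ at global maxima of $u$, and $\mathcal Bu\le0$ at global minima.

(iii) $\langle\mathcal Bu,u-p\rangle\ge0$ whenever $p$ is affine and $u-p$ has finite support.

Since $E_P(p)=0$, condition (iii) is a weak form of (5) for affine $v$.

## 4. Proof of Theorem 1

In Sections 4 and 5 we rescale so that $h=1$. By (H1), the degrees of the graph are at most some $\nu\le C$, and $N:=\#N_P\le Cm^d$.

Two nodes of $N_P^+$ are joined by a path of length at most $8\rho m$. Applying (H4) along this path gives

$$O_P(w)\le C_m\|Gw\|_{L^2(P^*)}.\tag{6}$$

For $x\in P$, let $Z(x)$ be the union of the shortest paths between nodes of $V(x,1)$. By (H1),

$$Z(x)\text{ is connected and }V(x,1)\subset Z(x)\subset V(x,2\rho+1)\subset V(y_P,2m).\tag{7}$$

**Lemma 5.** Problem (2) has a solution. The vector $r$ is unique, is a continuous odd function of $u$, and satisfies $|r_i|\le\Gamma\sqrt N\,O_P(u)$.

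*Proof.* Let $\Psi_i(s)=\int_0^sT_i$. This function is convex and $C^1$, and $\frac12T_i(s)^2\le\Psi_i(s)\le\frac12s^2$. The solutions of (2) are the minimizers of

$$\mathcal J(\ell)=\tfrac12\|\ell\|_P^2+\Gamma\sum_{i\in N_P}\Psi_i(u_i-\ell_i).$$

If all $z_i=u_i-\ell_i$ have one sign, we can shift $\ell$ by a constant until one of them vanishes, without increasing $\mathcal J$. So we may minimize over the closed set where $\min z\le0\le\max z$. On this set the sublevel sets of $\mathcal J$ are bounded, since $\|\ell\|_P^2\ge|P||\nabla\ell|^2$. Hence a minimizer exists.

Comparison with a constant equal to one of the $u_i$ gives $\min\mathcal J\le\frac12\Gamma NO_P(u)^2$. This proves the bound on $r_i$.

For two solutions, (2) and the monotonicity and 1-Lipschitz continuity of $T_i$ give

$$0\le\|\ell-\ell'\|_P^2=-\sum_i(r_i-r_i')(z_i-z_i')\le-\Gamma^{-1}\sum_i(r_i-r_i')^2.$$

Thus $r=r'$. If $u^n\to u$, the minimizers chosen above stay bounded, and each limit point solves (2) for $u$. Uniqueness therefore gives continuity. Oddness follows by replacing $(u,\ell)$ with $(-u,-\ell)$. ∎

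Lemma 5, the identity $\sum_i r_i=0$ and (H3) give

$$|S_P(u;\varphi)|+|a_P(u,\varphi)|\le K\,O_P(u)\,O_P(\varphi).\tag{8}$$

The function $\alpha_P$ is bounded, and it is continuous where $O_P>0$. Together with (8), this shows that $\mathcal A$ is continuous.

**(a)** The vectors representing $a_P(u,\cdot)$ and $(1-\alpha_P)(S_P(u;\cdot)-a_P(u,\cdot))$ are supported in $N_P^+$. They have zero sum and depend only on $u|_{N_P^+}$. Fix a root in $N_P^+$, and send each entry to the root along a fixed shortest path. This writes each vector as the divergence of antisymmetric edge fluxes within distance $Cm$ of $y_P$. Summing over $P$ proves (a).

For later use, only active cells contribute to $F_{ij}$, and each contribution is at most $KO_P(u)$ in absolute value.

**(b)** Fix $i\in I$, and let $\delta_i$ be the corresponding unit vector. At most $C$ macro-cells contribute to $(\mathcal Au)_i$. The term $a_P(u,\delta_i)$ vanishes unless $i\in N_P$, and in that case

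$$|\alpha_Pa_P(u,\delta_i)|\le K\alpha_PO_P(u)\le K\Gamma\min\{u_i^\uparrow,u_i^\downarrow\}.$$

Also $r_i\ge-\Gamma u_i^\uparrow$ and $b_P(u,\delta_i)\ge-\nu u_i^\uparrow$. So every term in $(\mathcal Au)_i$ is at least $-Ku_i^\uparrow$.

We claim that, with $c=1/(2\Gamma)$,

$$c\,u_i^\downarrow-Ku_i^\uparrow\le(\mathcal Au)_i\le Ku_i^\downarrow-c\,u_i^\uparrow.\tag{9}$$

If $u_i^\downarrow\le2\Gamma u_i^\uparrow$, the lower bound follows by enlarging $K$. Otherwise choose $P$ with $i\in N_P$. Since $O_P(u)\ge u_i^\downarrow$, we have $\alpha_P<\frac12$. Moreover,

$$b_P(u,\delta_i)=\sum_{j\sim i}(u_i-u_j)\ge u_i^\downarrow-\nu u_i^\uparrow.$$

This gives the lower bound. The upper bound follows because $\mathcal A$ is odd.

By (9), the number $Y=(\mathcal Au)_i-\frac c\nu\sum_{j\sim i}(u_i-u_j)$ lies in $[-Ku_i^\uparrow,Ku_i^\downarrow]$. Start with $t_{ij}=c/\nu$. If $Y>0$, add $Y/u_i^\downarrow$ to the coefficient of a lowest neighbour. If $Y<0$, add $|Y|/u_i^\uparrow$ to that of a highest neighbour. This proves (b).

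**(c)** Taking $p=\ell$ in (2) gives the energy identity

$$\sum_i r_iu_i=\|\ell\|_P^2+\sigma,\qquad\sigma:=\Gamma\sum_i z_iT_i(z_i)\ge0.\tag{10}$$

Hence $S_P(u;u)\ge\Gamma^{-1}b_P(u,u)$. By (H3) and (7), $\|u\|_P^2\le Kb_P(u,u)$. Summing over $P$ proves (c).

**(d)** By (H2), $p_i^\uparrow$ and $p_i^\downarrow$ are at least $|\nabla p|/\rho$, while $O_P(p)\le8m|\nabla p|$. Thus $\alpha_P(p)=1$ for every $P$.

**(e)** Extend $g$ by zero to $I$, and write $u=g+\varphi$ with $\varphi|_J=0$. By (H4) and connectivity, $a(\varphi,\varphi)^{1/2}$ is a norm on such vectors. By (c) and (8),

$$\langle\mathcal Au,\varphi\rangle-\sum_If_i\varphi_i=\langle\mathcal Au,u\rangle-\langle\mathcal Au,g\rangle-\sum_If_i\varphi_i$$

is positive when $\varphi$ is large, since the first term grows quadratically and the others at most linearly. Brouwer's theorem gives a solution. ∎

## 5. Proof of Theorem 2

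Take $C_*$ large enough that $m\ge\beta$ and $\lfloor m/2\rfloor\ge4\rho^2$. In particular, factors of $\beta$ can be absorbed into $C_m$.

Fix $u$, a macro-cell $P$, a solution $\ell$ of (2), and an arbitrary affine function $p$. With $\sigma$ as in (10), write

$$\xi=\nabla\ell,\qquad\eta=\nabla p,\qquad\tau=(\sigma/\Gamma)^{1/2},$$

$$L=\|\ell-p\|_P,\qquad W=\|G(u-p)\|_{L^2(P^*)}.$$

The next lemma is the main step. When $\tau$ is small, $u$ is close to $\ell$ except on a bounded number of large plateaus. The energy of $u$ can exceed that of $\ell$ significantly only in thin layers along their edges.

**Lemma 6.** We have

$$\|u\|_P^2\le\|\ell\|_P^2+\frac{C\beta}m(L^2+W^2)+C_m\tau(\tau+|\xi|).$$

*Proof.*

*Step 1: a gradient bound.* Every term of $\sigma$ is nonnegative, so $z_iT_i(z_i)\le\tau^2$. If $|z_i|>\tau$, then $|T_i(z_i)|\le\tau<|z_i|$, so the truncation acts. Therefore

$$z_i<-\tau\ \Rightarrow\ i\in I,\ u_i^\uparrow\le\tau;\qquad z_i>\tau\ \Rightarrow\ i\in I,\ u_i^\downarrow\le\tau.\tag{11}$$

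Suppose $i\sim j$ lie in $N_P$ and $u_i-u_j>\tau$. Then (11) gives $z_i\le\tau$ and $z_j\ge-\tau$, so $u_i-u_j\le|\xi|+2\tau$. Thus every edge difference within $N_P$ is at most $|\xi|+2\tau$. By (H3) and (7),

$$|Gu|\le C(|\xi|+\tau)\quad\text{a.e. in }P.\tag{12}$$

Put $\varepsilon=(N+2)\tau$. If $|\xi|\le2\rho\varepsilon$, then (12) gives $\|u\|_P^2\le C_m\tau^2$, and we are done. From now on assume $|\xi|>2\rho\varepsilon$.

*Step 2: plateaus are large.* Let

$$\Sigma^-=\{i\in N_P:z_i<-\tau\},\qquad\Sigma^+=\{i\in N_P:z_i>\tau\}.$$

A *plateau* is a connected component of $\Sigma^-$ or of $\Sigma^+$ that meets $V(y_P,2m)$. Distinct plateaus are disjoint. We treat a plateau $\Pi\subset\Sigma^-$. The other case follows by changing signs.

By (11), $u$ changes by at most $\tau$ along each edge of $\Pi$. Hence $\operatorname{osc}_\Pi u\le N\tau$. Fix $i_0\in\Pi\cap V(y_P,2m)$ and put $c_\Pi=u_{i_0}$. Then

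$$j\in\Pi,\quad k\in N_P,\quad k\sim j,\quad\ell_k>c_\Pi+\varepsilon\quad\Longrightarrow\quad k\in\Pi.\tag{13}$$

Indeed, $u_k\le u_j+\tau\le c_\Pi+(N+1)\tau$, so $z_k<-\tau$.

Let $n=\lfloor m/2\rfloor$. We have $\ell_{i_0}>c_\Pi$ and $\Pi\subset I$. Using (H2) and (13) repeatedly, we obtain a path $i_0,\dots,i_n$ in $\Pi$ with

$$\ell_{i_t}>c_\Pi+t|\xi|/\rho\qquad(0\le t\le n).$$

The path stays in $V(y_P,2m+n)\subset N_P$, so (13) applies at each step.

Every node within graph distance $n/(2\rho)$ of $i_n$ lies in $V(y_P,2m+3n/2)\subset N_P$. At each such node,

$$\ell>c_\Pi+n|\xi|/(2\rho)>c_\Pi+\varepsilon.$$

By (13), all these nodes belong to $\Pi$. By (H1), they include $V(x_{i_n},n/(2\rho^2))$.

Set $D_\Pi=\Omega\cap B(x_{i_n},n/(4\rho^2))$. Since $n\ge4\rho^2$,

$$D_\Pi\subset B(y_P,3m),\qquad|D_\Pi|\ge m^d/C,\qquad V(x,1)\subset\Pi\ \text{ for }x\in D_\Pi.$$

The sets $D_\Pi$ are therefore disjoint up to null sets, and **there are at most $C$ plateaus**.

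By (H3), $|Gu|\le\rho N\tau$ on $D_\Pi$. Integrate $|\eta|^2\le2|Gu-\eta|^2+2|Gu|^2$ over $D_\Pi$, and use $m^d|\xi-\eta|^2\le CL^2$. This shows that, if a plateau exists,

$$m^d|\xi|^2\le C(L^2+W^2)+C_m\tau^2.\tag{14}$$

*Step 3: the edges of plateaus are thin.* For a.e. $x\in P$, one of three cases occurs.

1. $Z(x)$ misses $\Sigma^-\cup\Sigma^+$. Then $|Gu(x)-\xi|\le2\rho\tau$ by (H3).
2. $Z(x)$ lies in one plateau. Then $|Gu(x)|\le\rho N\tau$.
3. $Z(x)$ contains an edge $j\sim k$ with $j\in\Pi$ and $k\notin\Pi$, for some plateau $\Pi$.

In the first two cases,

$$\Lambda Gu\cdot Gu\le\Lambda\xi\cdot\xi+C_m\tau(\tau+|\xi|).$$

In the third case, suppose $\Pi\subset\Sigma^-$. Then $\ell_j>u_j\ge c_\Pi-\varepsilon$, while $\ell_k\le c_\Pi+\varepsilon$ by (13). With (7), this gives $|\ell(x)-c_\Pi|\le C|\xi|$. The same conclusion holds if $\Pi\subset\Sigma^+$.

The points of the third kind thus lie in at most $C$ slabs of width $C$. Their measure in $P$ is at most $Cm^{d-1}$, and there $|Gu|\le C|\xi|$ by (12). Integrating over $P$ gives

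$$\|u\|_P^2\le\|\ell\|_P^2+C_m\tau(\tau+|\xi|)+C\beta m^{d-1}|\xi|^2.$$

The last term is needed only if a plateau exists, and then (14) bounds it as required. ∎

**Lemma 7.** If $P$ is active for $u$, then $|\eta|+O_P(u)\le C_mW$.

*Proof.* There is a node $i\in N_P\cap I$ with, say, $u_i^\uparrow<O_P(u)/\Gamma$. The case of $u_i^\downarrow$ is symmetric. By (H2), choose $j\sim i$ with $p_j-p_i\ge|\eta|/\rho$. Since $O_P(u)\le8m|\eta|+O_P(u-p)$ and $\Gamma\ge16\rho m$,

$$\frac{|\eta|}\rho\le u_j-u_i+O_P(u-p)\le\frac{|\eta|}{2\rho}+2O_P(u-p).$$

Now apply (6) to $u-p$. ∎

**Lemma 8.** Let $0<\delta\le\frac12$. If $m\ge C\beta/\delta$ and $\Gamma$ is large enough, depending on $d,\rho,m,\delta$, then every active $P$ satisfies

$$S_P(u;u-p)-a_P(p,u-p)\ge\tfrac12\|u-p\|_P^2-\delta W^2.\tag{15}$$

*Proof.* Testing (2) with $\ell-p$ gives $\sum_i r_i(u_i-p_i)=\sigma+a_P(\ell,\ell-p)$. Expanding the squares gives

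$$a_P(\ell,\ell-p)-a_P(p,u-p)=\tfrac12L^2+\tfrac12\|u-p\|_P^2+\tfrac12\big(\|\ell\|_P^2-\|u\|_P^2\big).$$

By Lemma 7,

$$b_P(u,u-p)\ge-\tfrac14b_P(p,p)\ge-C_mW^2,\qquad|\xi|\le|\xi-\eta|+|\eta|\le C_m(L+W).$$

Since $\tau^2=\sigma/\Gamma$, the second bound implies

$$\tau(\tau+|\xi|)\le C_m\Gamma^{-1/2}(\sigma+L^2+W^2).$$

By Lemma 6, the left side of (15) is therefore at least

$$\sigma+\tfrac12L^2+\tfrac12\|u-p\|_P^2-\Big(\frac{C\beta}m+C_m\Gamma^{-1/2}\Big)(\sigma+L^2+W^2).$$

Choose first $m$, then $\Gamma$, so that the factor in large parentheses is at most $\delta$. ∎

**End of the proof of Theorem 2.** Let $e=u-v$. For an active $P$, choose $p$ with $\|G(v-p)\|_{L^2(P^*)}=E_P(v)=:E$. Put $y=v-p$ and $\omega_P=\|Ge\|_{L^2(P^*)}$. Then $u-p=e+y$ and $W\le\omega_P+E$. We have

$$S_P(u;e)-a_P(v,e)=\big[S_P(u;u-p)-a_P(p,u-p)\big]-S_P(u;y)+a_P(p,y)-a_P(y,e).$$

By (6), (8) and Lemma 7, the last three terms are at most $K(\omega_P+E)E$ in absolute value. Also $\frac12\|e+y\|_P^2\ge\frac12\|e\|_P^2-\beta\omega_PE$. Lemma 8 and Young's inequality give

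$$S_P(u;e)-a_P(v,e)\ge\tfrac12\|e\|_P^2-3\delta\omega_P^2-K\delta^{-1}E^2.$$

By (3),

$$\langle\mathcal Au-Av,e\rangle=\sum_P\Big(\alpha_P\|e\|_P^2+(1-\alpha_P)\big[S_P(u;e)-a_P(v,e)\big]\Big).$$

Bounded overlap gives $\sum_P\omega_P^2\le C_0\,a(e,e)$, where $C_0\ge1$ depends only on $d$ and $\rho$. Taking $\delta=1/(12C_0)$ proves (5). ∎

## 6. Proof of Corollary 3

We return to general $h$ and write $e=u_h-v_h$.

**(a)** The vector $e$ vanishes on $J$, and $\mathcal Au_h-Av_h$ vanishes on $I$. So the left side of (5) is zero, which bounds $\|Ge\|^2$.

By the proof of Theorem 1(a) and Lemma 7,

$$h^{2-d}\sum_{i\sim j}F_{ij}(u_h)^2\le K\sum_{P\text{ active}}h^{d-2}O_P(u_h)^2\le K\sum_{P\text{ active}}\big(\|Ge\|_{L^2(P^*)}^2+E_P(v_h)^2\big).$$

Bounded overlap completes (a).

**(b)** Define a seminorm on $L^2(\Omega)^d$ by

$$\Theta_h(q)^2=\sum_P\min_{\eta\in\mathbb R^d}\|q-\eta\|^2_{L^2(P^*)}.$$

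Bounded overlap gives $\Theta_h(q)\le C\|q\|$. For $q\in H^s(\Omega)^d$, extend $q$ to $\mathbb R^d$ and apply the (fractional) Poincaré inequality on the balls $B(y_P,13\rho mh)$. This gives $\Theta_h(q)\le Kh^s\|q\|_{H^s}$. By density, $\Theta_h(q)\to0$ for every $q\in L^2(\Omega)^d$.

By (a),

$$\|Ge\|\le K\Theta_h(Gv_h)\le K\big(\|Gv_h-\nabla\bar u\|+\Theta_h(\nabla\bar u)\big).$$

Both assertions follow.

**(c)** Let $\eta_P=\nabla\bar u(y_P)$. The hypotheses give

$$E_P(v_h)^2\le\|Gv_h-\eta_P\|^2_{L^2(P^*)}\le KM^2h^{d+2}.$$

For $t>0$, let $n_1$ be the number of active cells with $|\eta_P|>tMh$, and let $n_2$ be the number of other active cells. By (a),

$$\|Ge\|^2\le KM^2h^{d+2}(n_1+n_2).\tag{16}$$

For each active $P$, Lemma 7 gives

$$h^d|\eta_P|^2\le K\|Ge\|_{L^2(P^*)}^2+KM^2h^{d+2}.$$

Sum over the first $n_1$ cells and use (16). This yields $t^2n_1\le K_1(n_1+n_2)$, with $K_1$ independent of $t$. Taking $t^2=2K_1$ gives $n_1\le n_2$.

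The other $n_2$ cells are disjoint, each has measure at least $h^d/K$, and all lie in $\{|\nabla\bar u|\le(t+m)Mh\}$. Inserting the resulting bound on $n_2$ into (16) proves (c). ∎

## 7. Proof of Theorem 4

Suppose a scheme satisfies (i)–(iii). We compare the fluxes through two straight steps with nearly the same direction. Put $q=2R+3$, and let $n$ be either $(0,1)$ or $(1,q)$. Write

$$\lambda=\Lambda n\cdot n,\qquad T=4(R+2)(n_1+n_2).$$

*Reduction to one dimension.* If $u(x)=U(n\cdot x)$, the flux components have the form $\mathcal F_k(u)(x)=\phi_k(s)$, where $s=n\cdot x\in\mathbb Z$. Hence

$$\mathcal Bu(x)=\Phi(s-1)-\Phi(s),\qquad\Phi(s)=\sum_{k=1}^2\sum_{j=0}^{n_k-1}\phi_k(s-j).$$

The value $\Phi(s)$ depends only on differences of $U$ within distance $(R+1)(n_1+n_2)$ of $s$. By (i), it equals $\lambda t$ if $U$ has constant slope $t$ there.

Suppose $U(s)-ts$ has finite support. Cut this perturbation off outside the strip $|n^\perp\cdot x|\le H$, and apply (iii) with $p=t\,n\cdot x$. Each line $n\cdot x=s$ has $2H/|n|^2+O(1)$ lattice points in the strip, and the two ends contribute $O(1)$. Divide by $H$, let $H\to\infty$, and sum by parts. With $U'(s)=U(s+1)-U(s)$, we obtain

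$$\sum_s(\Phi(s)-\lambda t)(U'(s)-t)\ge0.\tag{17}$$

*The flux through a step.* Let $\Phi_0$ be the flux for $U=\mathbf 1_{s\ge1}$. It vanishes far from $0$. By (ii), it is nondecreasing for $s\le0$ and nonincreasing for $s\ge0$. Thus

$$0\le\mu:=\Phi_0(0)\le Q:=\sum_s\Phi_0(s).$$

Moreover, $\mu$ is the sum of the nonnegative values of $\mathcal Bu$ over the levels $s\ge1$.

Fix $t\in\mathbb R$ and a large integer $N$. Choose a profile $U$ as follows:

- on an interval of length $NT$, it consists of $N$ unit steps spaced $T$ apart;
- on the next interval, of length $N^2$, it has slope $t-(1-tT)/N$;
- elsewhere it has slope $t$.

The increments of $U(s)-ts$ sum to zero, so we can take this difference to have finite support. The interval of length $N^2$ and the three junctions contribute $O(1)$ to (17). Each full period of the staircase contributes $\mu-t(Q+\lambda)+T\lambda t^2$.

Letting $N\to\infty$ shows that this quadratic is nonnegative for every $t$. Hence $(\mu+\lambda)^2\le(Q+\lambda)^2\le4T\lambda\mu$, and so

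$$\frac{\lambda}{4T}\le\mu\le4T\lambda.\tag{18}$$

*Comparison of the two directions.* Use unprimed symbols for $n=(1,q)$ and primed symbols for $n=(0,1)$. The step $u=\mathbf 1_{x_1+qx_2\ge1}$ coincides with $\mathbf 1_{x_2\ge0}$ on the strip $1\le x_1\le q$. By locality, the two steps give the same value of $\mathcal B$ on the column $x_1=R+2$. Therefore

$$\mu'=\sum_{x_2\ge0}\mathcal Bu(R+2,x_2)\le\mu,$$

because these points lie on distinct levels $s\ge1$. By (18), $\lambda'\le16TT'\lambda$.

Now take $\Lambda=\mathrm{Id}+(\beta-1)bb^{\mathsf T}$, where $b$ is a unit vector orthogonal to $(1,q)$. Then $\lambda=1+q^2$ and $\lambda'\ge\beta/(1+q^2)$. It follows that

$$\beta\le16TT'(1+q^2)^2\le C_1R^7$$

for an absolute constant $C_1$. This contradicts $\beta>C_1R^7$. ∎

## References

1. G. R. Barrenechea, E. Burman, F. Karakatsani, Edge-based nonlinear diffusion for finite element approximations of convection–diffusion equations and its relation to algebraic flux-correction schemes, *Numer. Math.* 135 (2017).
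2. G. R. Barrenechea, V. John, P. Knobloch, Finite element methods respecting the discrete maximum principle for convection-diffusion equations, *SIAM Rev.* 66 (2024); arXiv:2204.07480.
3. G. R. Barrenechea, E. H. Georgoulis, T. Pryer, A. Veeser, A nodally bound-preserving finite element method, *IMA J. Numer. Anal.* 44 (2024).
4. E. Burman, A. Ern, Discrete maximum principle for Galerkin approximations of the Laplace operator on arbitrary meshes, *C. R. Math.* 338 (2004).
5. C. Cancès, M. Cathala, C. Le Potier, Monotone corrections for generic cell-centered finite volume approximations of anisotropic diffusion equations, *Numer. Math.* 125 (2013).
6. C. Cancès, C. Guichard, Convergence of a nonlinear entropy diminishing control volume finite element scheme for solving anisotropic degenerate parabolic equations, *Math. Comp.* 85 (2016).
7. N. A. Dao, D. C. H. Vo, T. H. Ong, A monotone nonlinear cell-centered finite element method for anisotropic diffusion problems, *Electron. J. Differential Equations* 2019, No. 122.
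8. J. Droniou, Finite volume schemes for diffusion equations: introduction to and review of modern methods, *Math. Models Methods Appl. Sci.* 24 (2014); arXiv:1407.1567.
9. J. Droniou, C. Le Potier, Construction and convergence study of schemes preserving the elliptic local maximum principle, *SIAM J. Numer. Anal.* 49 (2011).
10. R. Eymard, T. Gallouët, R. Herbin, Discretization of heterogeneous and anisotropic diffusion problems on general nonconforming meshes. SUSHI: a scheme using stabilization and hybrid interfaces, *IMA J. Numer. Anal.* 30 (2010).
11. J. Guzmán, D. Leykekhman, J. Rossmann, A. H. Schatz, Hölder estimates for Green's functions on convex polyhedral domains and their applications to finite element methods, *Numer. Math.* 112 (2009).
12. E. Keilegavlen, J. M. Nordbotten, I. Aavatsmark, Sufficient criteria are necessary for monotone control volume methods, *Appl. Math. Lett.* 22 (2009).
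13. D. Kuzmin, M. J. Shashkov, D. Svyatskiy, A constrained finite element method satisfying the discrete maximum principle for anisotropic diffusion problems, *J. Comput. Phys.* 228 (2009).
14. C. Le Potier, Correction non linéaire et principe du maximum pour la discrétisation d'opérateurs de diffusion avec des schémas volumes finis centrés sur les mailles, *C. R. Math.* 348 (2010).
15. K. Lipnikov, G. Manzini, J. D. Moulton, M. Shashkov, The mimetic finite difference method for elliptic and parabolic problems with a staggered discretization of diffusion coefficient, *J. Comput. Phys.* 305 (2016).
16. G. Manzini, K. Lipnikov, J. D. Moulton, M. Shashkov, Convergence analysis of the mimetic finite difference method for elliptic problems with staggered discretizations of diffusion coefficients, arXiv:1612.01768.
17. T. S. Motzkin, W. Wasow, On the approximation of linear elliptic differential equations by difference equations with positive coefficients, *J. Math. and Phys.* 31 (1953).
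18. R. Rannacher, R. Scott, Some optimal error estimates for piecewise linear finite element approximations, *Math. Comp.* 38 (1982).
19. M. Schneider, L. Agélas, G. Enchéry, B. Flemisch, Convergence of nonlinear finite volume schemes for heterogeneous anisotropic diffusion on general meshes, *J. Comput. Phys.* 351 (2017).
20. S. T. Zalesak, Fully multidimensional flux-corrected transport algorithms for fluids, *J. Comput. Phys.* 31 (1979).
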